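# Exact relations between speckle correlations and four-body correlations at all wave vectors

Claude

*Autonomous unpublished manuscript*

## Abstract

*Dynamic heterogeneity* is quantified by four-body correlation functions in simulations and by speckle fluctuations in scattering experiments. The known connection between the two is an empirical equality of their amplitudes, $\chi_{4,k}\approx4\chi_k$, which carries no information about length scales. This study derives the connection and extends it to all wave vectors. For any system with extensive density cumulants, $\chi_k$ equals $f^2$ times a collective four-body susceptibility plus an explicit sampling term, where $f$ is the normalized intermediate scattering function. Furthermore, the covariance of two intensities taken at different times, at wave vectors separated by $\mathbf q$, is exactly a four-body structure factor at $\mathbf q$. The dynamic correlation length can therefore be obtained from far-field data, with a controlled statistical error and without resolving individual speckles. For randomly labeled particles, both relations reduce to relations for single-particle mobilities. A solvable model shows that the empirical equality fails in general.

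---

A liquid cooled toward its glass transition slows down by many orders of magnitude while its static structure hardly changes [1]. Its motion also becomes uneven, with fast and slow particles gathering in transient domains. This *dynamic heterogeneity* (DH) [2] is characterized by an intensity and a length, and testing theories of the slow dynamics requires both.

Following Kanayama, Hoshino, and Yamamoto (KHY) [3], we distinguish two ways of quantifying DH. Approach 1 uses four-body correlations of particle coordinates, and Approach 2 uses scattered intensities.

Approach 1 gives both the intensity $\chi_{4,k}$ and the length $\xi_4$ through a structure factor $S_4(q)$ [4–7], but it needs microscopic configurations. Approach 2 uses the variance $\chi_k$ of the correlation between two speckle patterns [8–11]. It applies to experiments, but it gives only an intensity. Lengths have been obtained by imaging the sample [12,13], which requires the domains to be resolved, and recently by regression on simulated speckle movies [14]. KHY compared the two approaches in a simulated soft-sphere mixture and proposed

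$$\chi_{4,k}(\tau)\approx4\chi_k(\tau).\tag{1}$$

Their argument assumes that the intensity correlation fluctuates as much as the mean particle immobility does.

In this study, we derive the law that replaces Eq. (1), with a bound on its error. We then show that far-field intensities determine the whole wave-vector dependence of the four-body correlation. Correlations between different detector positions have long been used to study local structure and rotation [15–18], and non-Gaussian intensity correlations are known to involve particle pairs [19,20]. To our knowledge, they have not been identified with the $S_4(q)$ of DH.

We first specify the system and the quantities used in each approach. We then state the relations between them and check these against a solvable model. Complete derivations are given in the Supplemental Material (SM).

We consider $N$ particles at fixed density $\rho$ in a periodic cube of volume $V=L^3$. The interactions and dynamics are arbitrary. The average $\langle\cdots\rangle$ is over a stationary, translation-invariant ensemble. A tilde marks a quantity at time $t+\tau$, and $\Delta\mathbf r_j=\tilde{\mathbf r}_j-\mathbf r_j$. Particle $j$ has a constant scattering amplitude $b_j$, and in single scattering

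$$\rho_{\mathbf k}=\sum_jb_je^{-i\mathbf k\cdot\mathbf r_j},\qquad I(\mathbf k)=|\rho_{\mathbf k}|^2.\tag{2}$$

The detector records a set $K$ of $n$ wave vectors of the box. They lie in a fixed shell $k_1\le|\mathbf k|\le k_2<2k_1$, so $n=O(N)$. We keep at most one of each pair $\pm\mathbf k$ and write $\langle\cdots\rangle_K$ for the average over $K$. We define

$$a_{\mathbf k}=\frac{\rho_{\mathbf k}}{\langle I(\mathbf k)\rangle^{1/2}},\qquad x_{\mathbf k}=|a_{\mathbf k}|^2,\qquad y_{\mathbf k}=|\tilde a_{\mathbf k}|^2,\qquad f_{\mathbf k}=\langle a_{\mathbf k}^*\tilde a_{\mathbf k}\rangle.\tag{3}$$

We take $f_{\mathbf k}$ to be real, as it is for real $b_j$ with inversion symmetry. Let $f=\langle f_{\mathbf k}^2\rangle_K^{1/2}$ and $w_{\mathbf k}=f_{\mathbf k}/f$, with $w_{\mathbf k}=1$ if $f=0$. In a thin shell of an isotropic liquid, $f$ is the normalized intermediate scattering function and $w_{\mathbf k}=1$.

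Some results use the standard assumption that density cumulants are extensive:

**(H)** For each $s$, every joint cumulant of $s$ of the amplitudes $a_{\mathbf k},\tilde a_{\mathbf k}$ ($\mathbf k\in K$) and their conjugates is bounded by $B_sN^{1-s/2}$, with $B_s$ independent of $N$.

This describes a sample that is large compared with its correlation lengths. The constants in $O(\cdot)$ may depend on the $B_s$.

In Approach 1, the immobility and the DH intensity are

$$D_j=\langle w_{\mathbf k}\cos(\mathbf k\cdot\Delta\mathbf r_j)\rangle_K,\qquad D=\frac1N\sum_jD_j,\qquad\chi_{4,k}=\operatorname{Var}D.\tag{4}$$

For $w_{\mathbf k}=1$, these are the quantities in the KHY relation. The conventional susceptibility is $N\chi_{4,k}$. Spatial information is contained in

$$Q(\mathbf k,\mathbf q)=\sum_je^{-i\mathbf k\cdot\Delta\mathbf r_j}e^{-i\mathbf q\cdot\mathbf r_j},\qquad S_4(\mathbf k,\mathbf k';\mathbf q)=\frac1N\langle Q(\mathbf k,\mathbf q)Q(\mathbf k',\mathbf q)^*\rangle.\tag{5}$$

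The case $\mathbf k'=\mathbf k$ is the four-point structure factor of Flenner and Szamel [6], whose small-$q$ peak has width $1/\xi_4$. Averaging $w_{\mathbf k}w_{\mathbf k'}S_4$ over $\mathbf k,\mathbf k'\in\pm K$ gives the structure factor of the $D_j$. KHY subtract the mean from $D_j$. By the triangle inequality, this changes the square root of the structure factor by at most $|\langle D\rangle|\sqrt{S(q)}$, where $S(q)$ is the static structure factor.

The collective counterparts, which do not follow particle identities, are

$$\Phi(\mathbf k,\mathbf q)=\tilde\rho_{\mathbf k}\,\rho^*_{\mathbf k-\mathbf q},\qquad T(\mathbf k,\mathbf k';\mathbf q)=\langle\Phi(\mathbf k,\mathbf q)\Phi(\mathbf k',\mathbf q)^*\rangle.\tag{6}$$

For $|b_j|=1$, the same-particle terms of $\Phi$ form $Q$. The function $T$ is the general correlation of two densities at each of two times. In particular, the overlap structure factors of the type used in Ref. [5] are linear combinations of it. We also define the collective immobility

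$$D^c=f+\langle\psi_{\mathbf k}\rangle_K,\qquad\psi_{\mathbf k}=w_{\mathbf k}\operatorname{Re}(a_{\mathbf k}^*\tilde a_{\mathbf k})-\tfrac f2(x_{\mathbf k}+y_{\mathbf k}),\qquad\chi^c_{4,k}=\operatorname{Var}D^c.\tag{7}$$

The last term of $\psi_{\mathbf k}$ removes fluctuations of the static structure, so that $D^c\equiv1$ at $\tau=0$.

In Approach 2, one measures

$$C_I=\frac{\langle x_{\mathbf k}y_{\mathbf k}\rangle_K}{\langle x_{\mathbf k}\rangle_K\langle y_{\mathbf k}\rangle_K},\qquad\chi_k=\tfrac14\operatorname{Var}C_I.\tag{8}$$

We now relate the two approaches, beginning with the DH intensity.

**Result 1.** *Under (H),*

$$\boxed{\chi_k=f^2\chi^c_{4,k}+\frac{\langle(1+f_{\mathbf k}^2)^2\rangle_K}{4n}+O(n^{-2}).}\tag{9}$$

*If $w_{\mathbf k}=1$, and $\Gamma=O(1/N)$ denotes the mean of $\operatorname{Cov}(\psi_{\mathbf k},\psi_{\mathbf k'})$ over $\mathbf k\ne\mathbf k'$, then*

$$\chi_k=f^2\Gamma+\frac{1+4f^2-3f^4+2f^6}{4n}+O(n^{-2}).\tag{10}$$

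The remainder is negligible compared with $1/N$ when $n\gg\sqrt N$. Duri *et al.* [9] found that the sampling noise is a cubic polynomial in $f^2$ divided by $n$. Equation (10) gives its coefficients and identifies the intercept of their extrapolation $1/n\to0$ as $f^2\Gamma$.

The factor $f^2$ could be guessed by linearizing the instantaneous Siegert relation assumed in the supplement of Ref. [3]. Result 1 needs no such assumption, and it shows that the fluctuating variable is $D^c$ rather than $D$.

This distinction cannot be removed for identical particles. Exchanging them changes $D$ but no intensity, and SM5 gives two systems with identical speckle statistics and arbitrarily different $N\chi_{4,k}$. Single-particle information therefore requires labels. A known method is to mix mechanically equivalent particles with different optical contrasts and to match the solvent to their mean [21].

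**Result 2.** *Let $b_j=\pm1$ be independent fair signs, independent of the trajectories. Then $f_{\mathbf k}=F_s(\mathbf k,\tau)$, the self-intermediate scattering function. Let $g_{\max}$ bound both the pair distribution function and the distinct van Hove function divided by $\rho$. For every $N$,*

$$0\le\chi^c_{4,k}-\chi_{4,k}\le(1+f)^2g_{\max}/n.\tag{11}$$

*Hence, under (H) and up to $O(n^{-2})$,*

$$0\le\chi_k-f^2\chi_{4,k}\le(1+4g_{\max})/n.\tag{12}$$

For a full shell of fixed thickness, $n\propto N$. Then $N\chi_k$ differs from $f^2N\chi_{4,k}$ by an amount bounded by two-body data alone, however strong the DH becomes. The constant $1/4$ in Eq. (1) must thus be replaced by $F_s^2$.

The two factors coincide at $F_s=1/2$, and their ratio is of order one near the $\alpha$ relaxation time. This is consistent with the similar peak heights reported by KHY, although we have not reanalyzed their data.

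We next turn to the length scale. The idea is to correlate each speckle with a *different* speckle at the later time.

**Result 3.** *The following identities hold for every $N$, without (H).*

*(a) With one incident beam,*

$$T(\mathbf k,\mathbf k;\mathbf q)=\langle\tilde I(\mathbf k)\,I(\mathbf k-\mathbf q)\rangle.\tag{13}$$

*For $\mathbf k\neq0$ and $\mathbf q\ne0,\mathbf k,2\mathbf k$, the covariance of these two intensities is exactly the connected part of $T$.*

*(b) Let $\mathbf p=\mathbf k-\mathbf k'\ne0$, and let $I_\theta$ be the intensity under the two-beam illumination $1+e^{i\theta}e^{i\mathbf p\cdot\mathbf r}$. Then*

$$T(\mathbf k,\mathbf k';\mathbf q)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{i\theta}\langle\tilde I_\theta(\mathbf k)\,I_0(\mathbf k-\mathbf q)\rangle.\tag{14}$$

*(c) Let the $b_j$ be independent, identically distributed, and independent of the trajectories, with $|b_j|=1$ and $\langle b\rangle=0$. Put $\eta=|\langle b^2\rangle|^2$. Then, for all $\mathbf k,\mathbf k'$,*

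$$\frac TN=S_4(\mathbf k,\mathbf k';\mathbf q)+\eta\,S_4(\mathbf k,\mathbf k';\mathbf k+\mathbf k'-\mathbf q)+F(\mathbf p)-(1+\eta)F_s(\mathbf p),\tag{15}$$

*where $F(\mathbf p)=N^{-1}\sum_{i,j}\langle e^{-i\mathbf p\cdot(\tilde{\mathbf r}_i-\mathbf r_j)}\rangle$. In particular,*

$$\boxed{N\operatorname{Cov}(x_{\mathbf k-\mathbf q},y_{\mathbf k})=S_4(\mathbf k,\mathbf k;\mathbf q)-1+\eta\,[S_4(\mathbf k,\mathbf k;2\mathbf k-\mathbf q)-1].}\tag{16}$$

Parts (a) and (b) show that intensities determine the entire collective four-body function of any system. Part (c) gives the single-particle function. The last two terms of Eq. (15) are two-body quantities independent of $\mathbf q$.

For labels with $\eta=0$, such as the three cube roots of unity, the left side of Eq. (16) is simply $S_4-1$. For real labels, $\eta=1$, and the symmetry $I(\mathbf k)=I(-\mathbf k)$ adds a mirror term. At small $q$, this term is evaluated near $2\mathbf k$, far from the DH peak. SM3 shows that, for bounded displacements, it leaves the long-distance correlations fully recoverable.

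At $\mathbf q=0$, Eq. (16) is the Siegert relation with its finite-$N$ correction. At $\mathbf q\ne0$, it describes a weak halo around the Siegert peak, and the width of this halo is $1/\xi_4$.

The halo is of order $1/N$, so its statistical error matters. Choose $P$ ordered pairs $(\mathbf l,\mathbf k)$ of distinct elements of $K$, with $\mathbf k-\mathbf l$ in a given bin of $\mathbf q$. Suppose that each wave vector belongs to at most $n_q$ pairs. From two frames, form

$$\hat S=\frac NP\sum_{(\mathbf l,\mathbf k)}(\hat x_{\mathbf l}-1)(\hat y_{\mathbf k}-1).\tag{17}$$

Here $\nu\hat x$ and $\nu\hat y$ are conditionally independent Poisson photon counts with means $\nu x$ and $\nu y$, and $\nu>0$ is fixed.

**Result 4.** *$\hat S$ is an unbiased estimate of the mean of $N\operatorname{Cov}(x_{\mathbf l},y_{\mathbf k})$ over the chosen pairs. Under (H),*

$$\operatorname{Var}\hat S\le\frac{N^2}{P}\Big[(1+\nu^{-1})^2+1+O(n_q/N)\Big].\tag{18}$$

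With bright illumination and $M$ independent pairs of frames, the error is of order $N/\sqrt{PM}$. The usual estimate of $N\chi_k$ has an error of order $N/(n\sqrt M)$, because $C_I$ is asymptotically Gaussian with variance of order $1/n$ (SM1). When $P\sim nn_q$, resolving $q$ therefore costs a factor of order $n/n_q$ in frames. For a fixed shell and bin, this factor does not grow with $N$.

Individual speckles need not be resolved. Divide the detector into cells over which the mean intensity is uniform, and use all pairs between selected distinct cells. Equation (17) then factorizes and depends only on the total count in each cell. The cells need only be small compared with $1/\xi_4$.

We check these relations with a solvable model (SM5). Labeled particles form independent clusters of $m$ members and size $\xi$, and each cluster rearranges completely at rate $1/\tau_0$. The model satisfies (H) and has $f=e^{-\tau/\tau_0}$. For $N\to\infty$ with $n\propto N$, and for $0<|\mathbf q|<k_1$,

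$$\begin{gathered}N\chi_{4,k}=mf(1-f)+O(1),\qquad N\chi_k=mf^3(1-f)+O(1),\\N\operatorname{Cov}(x_{\mathbf k-\mathbf q},y_{\mathbf k})=(m-1)f\,\hat\varphi(\xi\mathbf q)^2.\end{gathered}\tag{19}$$

Here $\hat\varphi$ is the cluster form factor, and the $O(1)$ terms are uniform in $m$.

For large clusters, the ratio $4\chi_k/\chi_{4,k}$ tends to $4f^2$ and takes every value between 0 and 4, whereas Eq. (1) predicts 1. The peak of $4\chi_k$ is higher than that of $\chi_{4,k}$ by a factor $27/16$. It also occurs earlier, at $\tau_0\ln(4/3)$ instead of $\tau_0\ln2$. The width of the covariance in $q$ gives the cluster size.

In conclusion, the speckle variance measures a collective four-body susceptibility weighted by $f^2$, and correlations between displaced speckles measure the four-body structure factor itself. Random labels give access to the single-particle versions of both. Equations (9), (10), (12), and (18) rely on (H), which we have verified for the solvable model but not for the soft-sphere mixture. The other general relations do not need it. All results are analytical and assume single scattering with a stable beam. Since the signal scales as $1/N$, experiments will require small scattering volumes.

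---

# Supplemental Material

## SM1. Derivation of Eqs. (9) and (10) using cumulants

We use the Leonov–Shiryaev rule [22], as in the theory of periodograms [23]. Call each amplitude in a product a *leg*. A moment is a sum over all partitions of the legs, each term being the product of the cumulants of its blocks. A joint cumulant of several products is the same sum, restricted to partitions that link all the products.

By translation invariance, a block vanishes unless its wave vectors sum to zero, with a conjugate counting as $-\mathbf k$. Single-leg blocks therefore vanish. By (H), a partition of $2E$ legs into $B$ blocks contributes $O(N^{B-E})$.

**Step 1: Cumulants of detector sums.** We show that any joint cumulant of the sums $\sum_Kx_{\mathbf k}$, $\sum_Ky_{\mathbf k}$, and $\sum_Kx_{\mathbf k}y_{\mathbf k}$ is $O(n)$.

Fix a linking partition with $E$ intensities and $B$ blocks, and let $d=E-B\ge0$. Draw a graph whose nodes are the blocks. Each intensity is an edge joining the blocks of its two legs and carrying its wave vector. Wave vectors are conserved at every node. No edge can be a bridge, since a bridge would carry $\mathbf k=0$.

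If the graph has $c$ components, it has $d+c$ independent cycles. Within a component, all wave vectors are fixed by those on the edges outside a spanning tree. The tree can be chosen to avoid any given edge, because that edge is not a bridge.

Since the partition is linking, the components can be ordered so that each one after the first shares a product $x_{\mathbf k}y_{\mathbf k}$ with an earlier one. This fixes one of its free wave vectors. At most $n^{d+c-(c-1)}=n^{d+1}$ assignments remain, and they contribute $O(n^{d+1}N^{-d})=O(n)$.

Now put
$$X=\langle x\rangle_K-1,\qquad Y=\langle y\rangle_K-1,\qquad Z=\langle xy\rangle_K-\mu,$$
where $\mu=1+f^2+O(1/N)$ is the mean of $\langle xy\rangle_K$. Their joint cumulants of order $s$ are $O(n^{1-s})$. Their moments of order $2s$ are thus $O(n^{-s})$, and their third moments are $O(n^{-2})$.

**Step 2: Linearization.** Write
$$C_I=\frac{\mu+Z}{(1+X)(1+Y)}=\mu+C_1+C_2+R,$$
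with $C_1=Z-\mu(X+Y)$ and $C_2=\mu(X^2+XY+Y^2)-Z(X+Y)$.

If $|X|,|Y|\le1/2$, then $|R|\le\text{const}\,(|X|+|Y|+|Z|)^3$. By the twelfth moment, the complementary event has probability $O(n^{-6})$. On that event we use $0\le C_I\le n$, setting $C_I=0$ if its denominator vanishes. We bound the polynomial terms there by the Cauchy–Schwarz inequality. This gives $\langle R^2\rangle=O(n^{-3})$.

Also, $\operatorname{Var}C_1=O(n^{-1})$, while $\operatorname{Var}C_2$ and $\operatorname{Cov}(C_1,C_2)$ are $O(n^{-2})$. Hence
$$\operatorname{Var}C_I=\operatorname{Var}C_1+O(n^{-2}).\tag{S1}$$
Replacing $\mu$ by $1+f^2$ in $C_1$ changes its variance by $O(1/nN)=O(n^{-2})$. Since the cumulants of $\sqrt n\,C_1$ beyond the second tend to zero, $C_I$ is asymptotically Gaussian.

**Step 3: Separation of signal and noise.** Introduce the Wick polynomial
$$v_{\mathbf k}=x_{\mathbf k}y_{\mathbf k}-x_{\mathbf k}-y_{\mathbf k}-2f_{\mathbf k}\operatorname{Re}(a_{\mathbf k}^*\tilde a_{\mathbf k})+1+f_{\mathbf k}^2.$$
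By inclusion and exclusion, its subtractions cancel every partition that has a two-leg block inside $x_{\mathbf k}y_{\mathbf k}$. Direct substitution gives
$$Z-(1+f^2)(X+Y)=2fD^c+\langle v_{\mathbf k}\rangle_K+\text{const}.\tag{S2}$$

First take $\mathbf k\ne\mathbf k'$. A block has total wave vector $\alpha\mathbf k+\beta\mathbf k'$, with integers $|\alpha|,|\beta|\le2$. Since $\mathbf k'\ne\pm\mathbf k$ and $k_2<2k_1$, this vanishes only for $\alpha=\beta=0$. Each block therefore takes an even number of legs from each wave vector.

In $\operatorname{Cov}(v_{\mathbf k},v_{\mathbf k'})$, no two-leg block survives, so the eight legs form at most two blocks. In $\operatorname{Cov}(v_{\mathbf k},f\psi_{\mathbf k'})$, only the block of all six legs survives. Both covariances are $O(N^{-2})$.

For $\mathbf k=\mathbf k'$, all partitions other than complete pairings are $O(1/N)$. No allowed pairing exists in $\operatorname{Cov}(v_{\mathbf k},f\psi_{\mathbf k})$. In $\operatorname{Var}v_{\mathbf k}$, the legs $a,\tilde a$ of one copy pair with the conjugate legs of the other, giving $1+f_{\mathbf k}^2$. The remaining legs give the same factor.

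Summing over $K$ and using $1/N=O(1/n)$, we find
$$\operatorname{Var}\langle v\rangle_K=\frac{\langle(1+f_{\mathbf k}^2)^2\rangle_K}{n}+O(n^{-2}),\qquad\operatorname{Cov}(\langle v\rangle_K,fD^c)=O(n^{-2}).$$
Together with Eqs. (S1) and (S2), this proves Eq. (9).

For $w_{\mathbf k}=1$, write
$$\psi=\tfrac14\big[(1-f)|a+\tilde a|^2-(1+f)|a-\tilde a|^2\big].$$
At the level of pairings, $|a\pm\tilde a|^2$ are independent exponential variables with means $2(1\pm f)$. Thus $\operatorname{Var}\psi=(1-f^2)^2/2+O(1/N)$. For $\mathbf k\ne\mathbf k'$, the covariance of $\psi_{\mathbf k}$ and $\psi_{\mathbf k'}$ consists of single four-leg blocks and is $O(1/N)$. Therefore
$$\chi^c_{4,k}=\Gamma+\frac{(1-f^2)^2}{2n}+O(n^{-2}).$$
Substitution in Eq. (9) gives Eq. (10).

## SM2. Derivation of Eq. (11) using random labels

Averaging over the signs gives $\langle I\rangle=N$ and $f_{\mathbf k}=F_s(\mathbf k,\tau)$. Define
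$$\sigma(\mathbf r)=\langle w_{\mathbf k}\cos\mathbf k\cdot\mathbf r\rangle_K,\qquad\sigma_0(\mathbf r)=\langle\cos\mathbf k\cdot\mathbf r\rangle_K.$$
Separating equal and unequal particle indices in Eq. (7) gives
$$D^c=D+\frac1N\sum_{i<j}b_ib_jH_{ij},$$
$$H_{ij}=\sigma(\tilde{\mathbf r}_j-\mathbf r_i)+\sigma(\tilde{\mathbf r}_i-\mathbf r_j)-f\sigma_0(\mathbf r_i-\mathbf r_j)-f\sigma_0(\tilde{\mathbf r}_i-\tilde{\mathbf r}_j).$$
The products $b_ib_j$ have zero mean and are orthonormal. Hence
$$\chi^c_{4,k}-\chi_{4,k}=\frac1{2N^2}\sum_{i\ne j}\langle H_{ij}^2\rangle\ge0.$$

Since $\langle w^2\rangle_K=1$, orthogonality of the cosines gives $\int\sigma^2=\int\sigma_0^2=V/2n$. Consider the four functions in $H_{ij}$ without their coefficients. For each, the mean square summed over $i\ne j$ is at most
$$N\rho g_{\max}\frac V{2n}=\frac{N^2g_{\max}}{2n}.$$
Minkowski's inequality then yields
$$\sum_{i\ne j}\langle H_{ij}^2\rangle\le(2+2f)^2\,\frac{N^2g_{\max}}{2n}.$$
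This proves Eq. (11). Equation (12) follows from Eq. (9) and $|f_{\mathbf k}|\le1$.

## SM3. Derivation of Eqs. (13)–(16) using translation invariance

Equation (13) is the identity $|\tilde\rho_{\mathbf k}\rho^*_{\mathbf k-\mathbf q}|^2=\tilde I(\mathbf k)I(\mathbf k-\mathbf q)$. Under the stated restrictions, the mean amplitudes and both pairings between different times vanish. The covariance is then the fourth cumulant.

With two beams, the scattered amplitude is $\rho_{\mathbf k}+e^{i\theta}\rho_{\mathbf k'}$. The integral in Eq. (14) selects the term $\tilde\rho_{\mathbf k}\tilde\rho^*_{\mathbf k'}$ of $\tilde I_\theta(\mathbf k)$, which carries the wave vector $\mathbf p$. The only term of $I_0(\mathbf k-\mathbf q)$ carrying $-\mathbf p$ is $\rho^*_{\mathbf k-\mathbf q}\rho_{\mathbf k'-\mathbf q}$. The mean of their product is $T$, which proves Eq. (14).

For part (c), expand
$$T=\sum_{ijlm}\langle b_ib_j^*b_l^*b_m\rangle\Big\langle e^{-i\mathbf k\cdot\tilde{\mathbf r}_i}\,e^{i(\mathbf k-\mathbf q)\cdot\mathbf r_j}\,e^{i\mathbf k'\cdot\tilde{\mathbf r}_l}\,e^{-i(\mathbf k'-\mathbf q)\cdot\mathbf r_m}\Big\rangle,$$
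and use
$$\langle b_ib_j^*b_l^*b_m\rangle=\delta_{ij}\delta_{lm}+\eta\,\delta_{im}\delta_{jl}+\delta_{il}\delta_{jm}-(1+\eta)\delta_{ij}\delta_{jl}\delta_{lm}.$$
The four terms give, in order, $N$ times the four terms of Eq. (15). For $\mathbf p=0$, we have $F=N$ and $F_s=1$. With $\langle I\rangle=N$, Eq. (16) follows.

**The mirror term.** For real labels, put $\mathbf R_{ij}=\mathbf r_i-\mathbf r_j$. Equation (16) then reads
$$N\operatorname{Cov}(x_{\mathbf l},y_{\mathbf k})=\frac1N\sum_{i\ne j}\Big\langle e^{i\mathbf l\cdot\mathbf R_{ij}}\big(e^{-i\mathbf k\cdot\tilde{\mathbf R}_{ij}}+e^{i\mathbf k\cdot\tilde{\mathbf R}_{ij}}\big)\Big\rangle.$$
The covariances at all $\mathbf l,\mathbf k$ are thus the Fourier coefficients of $G(\mathbf R,\tilde{\mathbf R})+G(\mathbf R,-\tilde{\mathbf R})$. Here $G$ is the joint distribution of pair separations at the two times.

Suppose that no separation changes by more than $\delta$. For $\delta<|\mathbf R|<L/2-\delta$, the two terms have disjoint supports in $\tilde{\mathbf R}$. In this range, the covariances determine $G$ exactly. They therefore determine the real-space four-body function $\int G\,e^{-i\mathbf k\cdot(\tilde{\mathbf R}-\mathbf R)}d\tilde{\mathbf R}$.

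**A finite beam.** The label average does not require a periodic box. For an illumination profile $A(\mathbf r)$ and $\eta=0$, the same expansion gives
$$\operatorname{Cov}\big(\tilde I(\mathbf k),I(\mathbf k-\mathbf q)\big)=\sum_{i\ne j}\langle U_iU_j^*\rangle+\operatorname{Cov}\Big(\sum_j|A(\tilde{\mathbf r}_j)|^2,\sum_j|A(\mathbf r_j)|^2\Big),$$
where $U_j=A(\tilde{\mathbf r}_j)A^*(\mathbf r_j)e^{-i\mathbf k\cdot\Delta\mathbf r_j-i\mathbf q\cdot\mathbf r_j}$. The first term is the distinct part of the four-body function of the illuminated particles. The second is independent of $\mathbf q$.

## SM4. Derivation of the error bound, Eq. (18)

Conditional independence of the counts makes $\hat S$ unbiased. Put $X_{\mathbf l}=x_{\mathbf l}-1$ and $Y_{\mathbf k}=y_{\mathbf k}-1$. Centering cancels every partition that has a block consisting of just the two legs of one intensity. Any remaining two-leg block must join two intensities with the same wave vector. In particular, $\langle X_{\mathbf l}Y_{\mathbf k}\rangle=O(1/N)$ for $\mathbf l\ne\mathbf k$.

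The covariance of two terms $X_{\mathbf l}Y_{\mathbf k}$ and $X_{\mathbf l'}Y_{\mathbf k'}$ falls into one of three cases.

1. If the pairs share no wave vector, there is no two-leg block. The eight legs form at most two blocks, giving $O(N^{-2})$.
2. If they share exactly one, a complete pairing is impossible, giving $O(N^{-1})$. There are at most $2n_qP$ such terms.
3. If they share both, the covariance is $1+O(N^{-1})$ for identical pairs and $f_{\mathbf l}^2f_{\mathbf k}^2+O(N^{-1})$ for reversed pairs. There are at most $P$ terms of each kind.

In the second moment, photon counting replaces $X_{\mathbf l}X_{\mathbf l'}$ by $X_{\mathbf l}X_{\mathbf l'}+\delta_{\mathbf l\mathbf l'}x_{\mathbf l}/\nu$, and likewise for $Y$. For identical pairs, this changes $1$ into $(1+\nu^{-1})^2$, up to $O(N^{-1})$. In case 2, it adds terms such as $\langle x_{\mathbf l}Y_{\mathbf k}Y_{\mathbf k'}\rangle/\nu$. These have three distinct wave vectors and are $O(N^{-1})$. Therefore
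$$\operatorname{Var}\hat S\le\frac{N^2}{P}\Big[(1+\nu^{-1})^2+1+O(n_q/N)+O(P/N^2)\Big].$$
Since $P\le nn_q$ and $n=O(N)$, the last error is also $O(n_q/N)$.

## SM5. Assessment of Eq. (1) using a solvable model

Let $\varphi$ be a smooth, even, rapidly decaying probability density whose Fourier transform $\hat\varphi$ vanishes outside the unit ball. The normalized square of a real, even, band-limited Schwartz function provides an example.

Take $N/m$ independent clusters with uniformly distributed centers. The $m$ offsets in each cluster are drawn independently from $\xi^{-3}\varphi(\mathbf r/\xi)$ and wrapped into the box. We choose $\xi^3=m/\rho$, with $1/k_1<\xi\le L$. At the events of its own Poisson clock of rate $1/\tau_0$, a cluster redraws all its offsets. The labels are independent signs.

This process is stationary and translation invariant. Each amplitude is a sum of $N/m$ independent bounded cluster terms, so (H) holds. Since $\hat\varphi(\xi\mathbf k)=0$ on $K$, we have $f_{\mathbf k}=f=e^{-\tau/\tau_0}$.

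With probability $f$, a cluster does not rearrange, and all its $D_j$ equal 1. Otherwise its $D_j$ are independent, have zero mean, and are bounded by 1. Thus
$$N\chi_{4,k}=mf(1-f)+\epsilon,\qquad0\le\epsilon\le1.$$

The offsets of distinct particles are independent, at equal or different times. The wrapped offset density is at most $C\xi^{-3}$, where $C$ depends only on $\varphi$. Hence
$$g_{\max}\le1+\frac{Cm}{\rho\xi^3}=1+C,$$
uniformly in $m$. Equation (12) then gives the expression for $N\chi_k$ in Eq. (19). By Eq. (10), extrapolating away the sampling noise changes only its $O(1)$ term.

For $\mathbf q\ne0$, pairs from different clusters do not contribute to $S_4(\mathbf k,\mathbf k;\mathbf q)$, because the centers are uniform. Pairs in a rearranged cluster carry the factor $\hat\varphi(\xi\mathbf k)^2=0$. The remaining pairs give
$$S_4(\mathbf k,\mathbf k;\mathbf q)=1+(m-1)f\,\hat\varphi(\xi\mathbf q)^2.$$
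For $|\mathbf q|<k_1$, we have $|2\mathbf k-\mathbf q|>k_1$, so the mirror term in Eq. (16) vanishes. This completes Eq. (19).

Finally, set all $b_j=1$, and let each clock event apply a uniformly random permutation to the particles within the cluster. Every speckle pattern is then constant in time, exactly as in the frozen system, for which $\chi_{4,k}=0$.

However, the mean of $\sum_jD_j$ over a cluster is $m$ if no event has occurred and $1$ otherwise. The law of total variance gives
$$N\chi_{4,k}\ge\frac{(m-1)^2}{m}\,e^{-\tau/\tau_0}\big(1-e^{-\tau/\tau_0}\big),$$
which is unbounded in $m$. No formula based on speckle data alone can therefore give $\chi_{4,k}$ for all systems of identical particles.
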